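\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\title[Simple connectedness of spatial numerical ranges]{On simple connectedness of spatial numerical ranges of Banach space operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine whether the spatial numerical range $V(T)$ of an operator on a complex Banach space must be simply connected. It must in dimension two, and it need not in any higher dimension. If $T$ satisfies a quadratic equation, we prove for every norm that $V(T)$ contracts onto the segment joining the eigenvalues, along the hyperbolas having the eigenvalues as foci. The proof carries the nodal-set method of Luan and Tam to a setting with no Laplace eigenvalue equation. Green's identity is replaced by an exact one-form, whose sign along a nodal curve is controlled by the convexity of the norm. In the other direction, every complex Banach space of dimension at least three has, for each $m$, an equivalent norm and a rank-two operator whose numerical range has at least $m$ holes. On $\C^3$, this norm may be taken smooth, strictly convex, and arbitrarily close to the Euclidean norm.
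\end{abstract}
\maketitle

\section{Introduction and main results}
Let $X$ be a nonzero complex Banach space. A \emph{state} of $X$ is a pair $(x,f)\in X\times X^*$ with $\|x\|=\|f\|=f(x)=1$. The \emph{spatial numerical range} of a bounded operator $T$ on $X$ is
\[
V(T):=\{f(Tx):(x,f)\text{ is a state of }X\}\subseteq\C.
\]
It was introduced for matrices by Bauer \cite{Bauer} in 1962, shortly after related work of Lumer \cite{Lumer}. On a Hilbert space, $V(T)$ is convex by the Toeplitz--Hausdorff theorem. In 1964, Nirschl and Schneider \cite{NirschlSchneider} showed that convexity fails for other norms. One is thus led to ask whether the topological content of the Toeplitz--Hausdorff theorem survives:
\begin{center}
\emph{Is $V(T)$ always simply connected?}
\end{center}
As far as we recall, this question dates from the time of the monographs of Bonsall and Duncan \cite{BD1,BD2}, although we cannot give a precise reference for its first appearance.

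Several positive results are known. In 1968, Zenger \cite{Zenger} proved that the numerical range of a matrix contains the convex hull of its eigenvalues, and Bonsall, Cain, and Schneider \cite{BCS} proved that $V(T)$ is \emph{connected}. In 1977, Cain, Saunders, and Schneider \cite{CSS} showed that, for any norm equivalent to a Hilbert norm, the states form a topological sphere, so that $V(T)$ is \emph{arcwise connected}. Star-shapedness is known in special situations, such as finite-rank operators on weighted Hardy spaces \cite{AbdollahiHeydari}. Nevertheless, M\"uller and Tomilov \cite{MullerTomilov} observed in 2026 that the topology of $V(T)$ is not understood even for spaces of very simple structure. We have found no answer to the above question in the literature, even for $2\times2$ matrices. Here we answer it in every dimension.

Our starting point is the recent proof of Tam's star-shapedness conjecture by Luan and Tam \cite{LuanTam}. They pull a line through the origin back to a nodal set and take the component through a given point. A vanishing flux integral forces this component to reach the origin, and connectedness then supplies the whole radial segment. A general norm has no Casimir operator, and so no eigenvalue equation from which to obtain the flux integral. We show that the method still works in dimension two once lines are replaced by confocal hyperbolas. Recall that the curves $t\mapsto\cos(a+it)$ are the hyperbolas with foci $\pm1$, and that the curves $a\mapsto\cos(a+it)$ are the confocal ellipses.

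\begin{theorem}[Quadratic operators]\label{thm:quadratic}
Let $T$ be a bounded operator on a nonzero complex Banach space.
\begin{enumerate}
\item[(a)] If $T^2=I$ and $T\neq\pm I$, then $[-1,1]\subseteq V(T)$, and for real $a,a',t,t'$,
\begin{equation}\label{eq:cone}
\cos(a+it)\in V(T),\quad 0\le t'\le t-|a'-a|\quad\Longrightarrow\quad\cos(a'+it')\in V(T).
\end{equation}
\item[(b)] If $T^2=0$, then $V(T)$ is star-shaped about zero.
\end{enumerate}
Consequently, $V(T)$ is contractible whenever $T$ is annihilated by a polynomial of degree two.
\end{theorem}

In finite dimensions, part (a) says that $V(T)=\{\cos(a+it):0\le t\le g(a)\}$ for a $2\pi$-periodic function $g\ge0$ with Lipschitz constant at most one. On a Hilbert space $g$ is constant, by the elliptical range theorem and its extension to quadratic operators by Tso and Wu \cite{TsoWu}.

A nonconstant $g$ allows notches in the boundary of $V(T)$. Our second theorem is proved by using a third eigenvalue to close such notches. By a \emph{hole} of a planar set we mean a bounded component of its complement.

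\begin{theorem}[Numerical ranges with holes]\label{thm:holes}
Let $X$ be a complex Banach space with $\dim X\ge3$, and let $m\ge1$. There are an equivalent norm $\|\cdot\|$ on $X$, an operator $T$ of rank two, points $\lambda_1,\dots,\lambda_m\notin V(T)$, and closed curves $\gamma_1,\dots,\gamma_m$ in $V(T)$ such that $\gamma_j$ has winding number $\delta_{jl}$ about $\lambda_l$. In particular, $V(T)$ is not simply connected and has at least $m$ holes.

If $(X,|\cdot|)$ is a Hilbert space and $\eta>0$, one can arrange that $|x|\le\|x\|\le(1+\eta)|x|$ for all $x$. If $\dim X<\infty$, one can in addition take $\|\cdot\|$ strictly convex and $C^\infty$ away from zero.
\end{theorem}

\begin{corollary}\label{cor:sharp}
Let $X$ be a nonzero complex Banach space. Then $V(T)$ is simply connected for all operators and all equivalent norms on $X$ if and only if $\dim X\le2$. Moreover, a counterexample has rank at least two, its minimal polynomial (if it has one) has degree at least three, and both bounds are attained.
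\end{corollary}

Luan and Tam build on Gichev's use of Green's identity along nodal curves of the two-sphere \cite{Gichev}, and Section~3 owes its outline to both papers. The potential that replaces Green's identity is made from weighted products $|x_1|^{p}|x_2|^{1-p}$, the functions maximized in the proof of Zenger's theorem \cite{Zenger}. The nodal method proves Theorem~\ref{thm:quadratic}. Theorem~\ref{thm:holes} rests on a separate construction, and shows that the conclusion of that method cannot be extended further.

\section{Preliminaries on states and spatial numerical ranges}

For $x\ne0$, put
\[
V(T,x):=\{f(Tx)/\|x\|:\ \|f\|=1,\ f(x)=\|x\|\}.
\]
These sets are nonempty, compact, and convex, and their union is $V(T)$. In finite dimensions, the map $x\mapsto V(T,x)$ has closed graph over $X\setminus\{0\}$. Clearly $V(\alpha T+\beta I)=\alpha V(T)+\beta$. If $E$ is a closed $T$-invariant subspace, the Hahn--Banach theorem gives
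\begin{equation}\label{eq:restriction}
V(T|_E,x)=V(T,x)\quad(0\ne x\in E),\qquad V(T|_E)\subseteq V(T).
\end{equation}

Let $N$ be a norm on a finite-dimensional space, of class $C^1$ away from zero. Each $x\ne0$ then has exactly one norming functional $f_x$, determined by $\re f_x=DN(x)$, and $f_{\mu x}=\bar\mu f_x$ when $|\mu|=1$. The set $V(T,x)$ consists of the single number $h(x)=f_x(Tx)/N(x)$, and
\begin{equation}\label{eq:logder}
\re h(x)=\frac{d}{ds}\Big|_{s=0}\log N(e^{sT}x),\qquad
\im h(x)=\frac{d}{ds}\Big|_{s=0}\log N(e^{-isT}x).
\end{equation}
We call $N$ \emph{regular} if it is $C^\infty$ away from zero and $D^2N(x)(\xi,\xi)>0$ whenever $x\neq0$ and $\xi\notin\R x$. Regular norms are strictly convex. Convergence of norms always means uniform convergence on compact sets, and $|\cdot|$ denotes a Euclidean norm. The next two lemmas are standard facts of convex analysis.

\begin{lemma}[Approximation of norms]\label{lem:approx}
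Let $N$ be a norm on a finite-dimensional complex space $E$.
\begin{enumerate}
\item[(a)] $N$ is a limit of regular norms.
\item[(b)] If $N_n\to N$ and $(x_n,f_n)$ is a state of $N_n$, then this sequence is bounded, and its limit points are states of $N$.
\item[(c)] If $N_n\to N$ and each $N_n$ is $C^1$ away from zero, then every state of $N$ is the limit of a sequence of states of $N_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\varrho_n$ be smooth probability densities for Haar measure on $\operatorname{GL}(E)$, with supports shrinking to the identity. Put
\[
N_n(x):=\int N(gx)\varrho_n(g)\,dg+|x|/n.
\]
The integral is a norm. For fixed $x\ne0$, its value at $g_0x$ is $\int N(gx)\varrho_n(gg_0^{-1})\,dg$, which is smooth in $g_0$. As $g_0\mapsto g_0x$ is a submersion onto $E\setminus\{0\}$, the integral is smooth away from zero. The term $|x|/n$ gives the strict positivity of the Hessian, and $N_n\to N$.

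(b) The ratios $N_n/N$ tend to one uniformly, and hence so do the ratios of the dual norms.

(c) Given a state $(x,f)$, let $x_n$ minimize $N_n(z)-\re f(z)+|z-x|^2$. The function $N-\re f$ is nonnegative and vanishes at $x$, so $|x_n-x|^2\le o(1)(|x_n|+|x|)$. Thus $x_n\to x$. The first-order condition now gives $DN_n(x_n)\to\re f$, and it remains to normalize $x_n$.
\end{proof}

\begin{lemma}[States of a maximum]\label{lem:max}
Suppose that the norm of $X$ is $\max\{P,Q\}$ for two seminorms $P,Q$, and let $(x,\varphi)$ be a state. Then $\varphi=(1-s)\varphi_1+s\varphi_2$ with $0\le s\le1$, $|\varphi_1|\le P$, and $|\varphi_2|\le Q$. Moreover, $\varphi_1(x)=P(x)=1$ if $s<1$, and $\varphi_2(x)=Q(x)=1$ if $s>0$.
\end{lemma}
\begin{proof}
Regard $\varphi$ as a functional on the diagonal of $X\times X$, and extend it to a functional $(\psi_1,\psi_2)$ dominated by $\max\{P(x'),Q(x'')\}$. Then $|\psi_1|\le(1-s)P$ and $|\psi_2|\le sQ$ for some $s\in[0,1]$, which gives the decomposition. The last assertion follows by evaluating at $x$.
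\end{proof}

We write $\D$ for the open unit disc and $\arg$ for the principal argument. We shall often use that $|\arg(1+\omega)|\le\arcsin|\omega|$ for $\omega\in\D$. For $0\le s\le1$, define
\[
r_s\bigl(\cos(a+it)\bigr):=\cos(a+ist)\qquad(a,t\in\R).
\]
The cosine is an open surjection of $\C$, and $a+it\mapsto a+ist$ commutes with the maps $\tau\mapsto\pm\tau+2\pi n$. Hence $r_s(z)$ is well defined and jointly continuous in $(s,z)$. It is a deformation retraction of $\C$ onto $[-1,1]$.

The rest of the argument has three parts. Section~3 proves \eqref{eq:cone} in dimension two by the nodal method. Section~4 describes how a numerical range changes when one adjoins a very large eigenvalue together with a small nonlinear change of the norming functionals. Section~5 deduces Theorem~\ref{thm:quadratic} from the first part, and Theorem~\ref{thm:holes} by applying the second part to a normed plane whose numerical range has $m$ notches.

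\section{A nodal-curve principle for normed planes}

In this section $T=\diag(1,-1)$ acts on $\C^2$, and until Proposition~\ref{prop:plane} the norm $N$ is regular. Let $M$ be the unit sphere of $N$ modulo unimodular scalars, which is a smooth two-sphere. For a unit vector $x=(x_1,x_2)$, write $f=f_x=(f_1,f_2)$. Then $V(T)$ is the image of the smooth function $h=f_1x_1-f_2x_2$ on $M$, and
\begin{equation}\label{eq:weights}
f_1x_1=\frac{1+h}{2},\qquad f_2x_2=\frac{1-h}{2}.
\end{equation}
On $M_0:=\{h\ne\pm1\}$, none of $x_1,x_2,f_1,f_2$ vanishes. For each $a\in\R$ we therefore have a smooth function
\[
\Psi_a:=(1+\cos a)\log\Bigl|\frac{x_1}{f_1}\Bigr|+(1-\cos a)\log\Bigl|\frac{x_2}{f_2}\Bigr|
\qquad\text{on }M_0.
\]
Near any point of $M_0$ we can write $h=\cos\tau$, where $\tau$ is smooth and $\sin\tau\ne0$. The next two lemmas hold for every such branch.

\begin{lemma}[The convexity inequality]\label{lem:convexity}
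At each point of $M_0$ there is a complex-valued real-linear form $\omega$ on the tangent plane such that
\begin{equation}\label{eq:convexity}
\re\bigl(d\tau(\xi)^2\bigr)>\re\bigl(\omega(\xi)^2\bigr)\qquad(\xi\ne0)
\end{equation}
and
\begin{equation}\label{eq:dpsi}
d\Psi_a=2\re\Bigl(\frac{\cos a-\cos\tau}{\sin\tau}\,\omega\Bigr)\qquad(a\in\R).
\end{equation}
\end{lemma}
\begin{proof}
The tangent space of the unit sphere at $x$ is $\R ix\oplus\ker f$, so we may identify the tangent plane of $M$ with $\ker f$. Let $\xi\in\ker f$, and let $\dot f$ be the derivative of $x\mapsto f_x$ in the direction $\xi$. Differentiating $f_x(x)=N(x)$ gives $\dot f(x)=0$. Differentiating $\re f_x=DN(x)$ gives $\re\dot f(\xi)=D^2N(x)(\xi,\xi)$, which is positive for $\xi\ne0$.

Both $\ker f$ and the annihilator of $x$ are complex lines. By \eqref{eq:weights}, we can thus write
\[
\xi=\alpha\bigl((1-h)x_1,\,-(1+h)x_2\bigr),\qquad
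\dot f=\beta\bigl((1-h)f_1,\,-(1+h)f_2\bigr),
\]
where $\alpha,\beta\in\C$ depend real-linearly on $\xi$. Using \eqref{eq:weights} again, we find
\[
dh(\xi)=(\alpha+\beta)(1-h^2),\qquad \dot f(\xi)=\alpha\beta(1-h^2).
\]
Hence $d\tau(\xi)=-(\alpha+\beta)\sin\tau$. Put $\omega(\xi):=(\alpha-\beta)\sin\tau$. Then $d\tau(\xi)^2-\omega(\xi)^2=4\dot f(\xi)$, which proves \eqref{eq:convexity}. Finally,
\begin{align*}
d\Psi_a(\xi)&=\re\Bigl((\alpha-\beta)\bigl[(1+\cos a)(1-h)-(1-\cos a)(1+h)\bigr]\Bigr)\\
&=2\re\bigl((\alpha-\beta)(\cos a-h)\bigr),
\end{align*}
which is \eqref{eq:dpsi}.
\end{proof}

\begin{lemma}[A transversal direction]\label{lem:transversal}
At each point of $M_0$ there is a tangent vector $\xi$ with $|\re d\tau(\xi)|>|\im d\tau(\xi)|$. In particular, $\re\tau$ has no critical points.
\end{lemma}
\begin{proof}
The real form $\im\omega$ vanishes on some $\xi\ne0$ in the tangent plane. For this vector, \eqref{eq:convexity} gives $\re(d\tau(\xi)^2)>0$.
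\end{proof}

Fix $0<a<\pi$. The cosine maps the strip $0<\re\tau<\pi$ biholomorphically onto
\[
U:=\C\setminus\bigl((-\infty,-1]\cup[1,\infty)\bigr),
\]
and on $h^{-1}(U)$ we use the corresponding branch of $\tau$. The nodal set $Z_a$ of the function $\re\tau-a$ is the preimage under $h$ of the closed set $\{\cos(a+it):t\in\R\}$. It is therefore compact, and by Lemma~\ref{lem:transversal} its components are smooth circles.

\begin{lemma}[Vanishing flux along a nodal curve]\label{lem:flux}
For every component $C$ of $Z_a$, the set $(\im\tau)(C)$ is an interval containing zero.
\end{lemma}
\begin{proof}
Write $\tau=a+it$ on $C$, and let $\xi$ be a nowhere vanishing tangent field of $C$. Since $d\tau(\xi)$ is purely imaginary, \eqref{eq:convexity} gives $\re(\omega(\xi)^2)<0$, that is,
\begin{equation}\label{eq:omega}
|\im\omega(\xi)|>|\re\omega(\xi)|.
\end{equation}
Put $\mu:=(\cos a-\cos\tau)/\sin\tau$. Multiplying out $(\cos a-\cos\tau)\overline{\sin\tau}$, we obtain
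\[
|\sin\tau|^2\mu=\sin a\cos a\,(\cosh t-1)+i\sinh t\,\bigl(\sin^2a\cosh t+\cos^2a\,(\cosh t-1)\bigr).
\]
If $t\ne0$, the imaginary part on the right is nonzero. By the arithmetic--geometric mean inequality, its absolute value is at least
\[
2|\sin a\cos a|\,(\cosh t-1)\sqrt{\cosh t\,(\cosh t+1)}.
\]
Thus $\im\mu\ne0$ and $|\im\mu|\ge|\re\mu|$. Together with \eqref{eq:dpsi} and \eqref{eq:omega}, this shows that
\[
d\Psi_a(\xi)=2\bigl(\re\mu\,\re\omega(\xi)-\im\mu\,\im\omega(\xi)\bigr)\ne0
\qquad\text{wherever }t\ne0.
\]
If $t$ had no zero on $C$, then $d\Psi_a(\xi)$ would have one strict sign on $C$, contrary to $\int_Cd\Psi_a=0$. So $t$ vanishes somewhere on the connected set $C$, and the lemma follows.
\end{proof}

\begin{proposition}[Confocal principle]\label{prop:plane}
For every norm on $\C^2$, the numerical range of $T=\diag(1,-1)$ contains $[-1,1]$ and satisfies \eqref{eq:cone}.
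\end{proposition}
\begin{proof}
Suppose first that the norm is regular. We claim that
\begin{equation}\label{eq:retract}
r_s(V(T))\subseteq V(T)\qquad(0\le s\le1).
\end{equation}
Let $p\in M$. If $h(p)\in U$, then $p$ lies on a component of some $Z_a$, and Lemma~\ref{lem:flux} gives $r_s(h(p))\in V(T)$. If $h(p)$ is real and $|h(p)|>1$, then Lemma~\ref{lem:transversal} shows that $p$ is a limit of points where $\re\tau\notin\pi\mathbb Z$, that is, of points of $h^{-1}(U)$. The same conclusion follows because $V(T)$ is compact. The remaining values $\pm1$ are fixed by $r_s$, so \eqref{eq:retract} holds. The set $r_0(V(T))$ is connected and contains the eigenvalues $\pm1$. Hence $[-1,1]=r_0(V(T))\subseteq V(T)$.

The function $g(a):=\max\{t\ge0:\cos(a+it)\in V(T)\}$ is now well defined and upper semicontinuous. For each $a$,
\begin{equation}\label{eq:locallip}
g(a+s)\ge g(a)-|s|\qquad\text{for all sufficiently small }|s|.
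\end{equation}
This is trivial if $g(a)=0$. Otherwise, choose a point of $M_0$ and a branch with $\tau=a+ig(a)$ there, and move along a curve tangent to the vector of Lemma~\ref{lem:transversal}.

For $a<a'$, the function $s\mapsto g(s)+s$ has a largest maximizer on $[a,a']$, and by \eqref{eq:locallip} this maximizer is $a'$. Thus $g(a')\ge g(a)-|a'-a|$. The case $a'<a$ is symmetric. With \eqref{eq:retract}, this proves \eqref{eq:cone}.

For an arbitrary norm, choose regular norms converging to it, and let $V_n$ be the corresponding numerical ranges. By Lemma~\ref{lem:approx}(b), a point that lies in $V_n$ for all large $n$ lies in $V(T)$. In particular, $[-1,1]\subseteq V(T)$. Let $\cos(a+it)\in V(T)$ with $t>0$; the case $t=0$ of \eqref{eq:cone} is trivial. By Lemma~\ref{lem:approx}(c), there are $(a_n,t_n)\to(a,t)$ with $\cos(a_n+it_n)\in V_n$. If $0\le t'<t-|a'-a|$, then $\cos(a'+it')\in V_n$ for large $n$, and so this point lies in $V(T)$. The case of equality follows since $V(T)$ is closed.
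\end{proof}

\begin{remark}[Comparison with Green's identity]
In \cite{LuanTam}, two eigenfunctions $u,v$ satisfy $\int_Cu\,\partial_\nu v\,dS=0$ on each regular nodal component $C$ of $v$, and this forces $u$ to vanish somewhere on $C$. In Lemma~\ref{lem:flux}, the roles of $u$ and $v$ are played by $\im\tau$ and $\re\tau-a$, and the integrand is replaced by $d\Psi_a$. The dimension enters through Lemma~\ref{lem:convexity}, where $\ker f$ has to be a complex line.
\end{remark}

\section{An extension principle}

Let $E$ be a finite-dimensional complex space with a strictly convex norm $N$ that is $C^1$ away from zero, and let $S$ be its unit sphere. Let $A$ be an operator on $E$, and put $H(u):=f_u(Au)$ for $u\in S$. We also fix a linear functional $c$ on $E$ with $\|c\|<1$, and a continuous function $b:S\to\C$ with $b(\mu u)=\bar\mu\,b(u)$ for $|\mu|=1$. It is important that $b(u)$ need not depend linearly on $f_u$. Define
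\[
G(u,\zeta):=H(u)+b(u)\bigl(\zeta+c(u)\bigr)\qquad(u\in S,\ \zeta\in\C),
\]
and
\begin{align*}
\Omega&:=\{G(u,\zeta):u\in S,\ b(u)\ne0,\ |\zeta|<1\},\\
\Sigma&:=\{G(u,\zeta)+t\,(1+c(u)\bar\zeta):u\in S,\ |\zeta|\le1,\ t\ge0\}.
\end{align*}
Thus $\Omega$ is a union of open discs, and $\Sigma$ is obtained by attaching a ray to each point of each closed disc. We construct numerical ranges that lie approximately between these two sets.

Let $Y$ be any complex Banach space, possibly zero, and fix $0<\delta<1$. For $\eps>0$ and $x=(u,\zeta,y)\in E\oplus\C\oplus Y$, put
\begin{gather*}
\varphi_v^\eps(x):=f_v(u)+\eps\,b(v)\zeta\quad(v\in S),\qquad
P_\eps(x):=\max_{v\in S}|\varphi^\eps_v(x)|,\\
Q(x):=\bigl((1-\delta)N(u)^2+\delta|\zeta|^2+\delta\|y\|^2\bigr)^{1/2}.
\end{gather*}
Our norm and our operator are
\[
\|x\|_\eps:=\max\{P_\eps(x),Q(x)\},\qquad
T_\eps x:=\bigl(Au,\ \eps^{-1}(\zeta+c(u)),\ \eps^{-1}y\bigr),
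\]
and $V(T_\eps)$ is taken with respect to $\|\cdot\|_\eps$. With $B:=\max_S|b|$, we have
\begin{equation}\label{eq:comparison}
|P_\eps(x)-N(u)|\le\eps B|\zeta|,\qquad
Q\le\|\cdot\|_\eps\le\bigl((1-\delta)^{-1/2}+\eps B\delta^{-1/2}\bigr)Q.
\end{equation}
The factors $\eps$ and $\eps^{-1}$ cancel in the identity
\begin{equation}\label{eq:cancel}
\varphi^\eps_v(T_\eps x)=f_v(Au)+b(v)\bigl(\zeta+c(u)\bigr).
\end{equation}

\begin{lemma}[Limits of active functionals]\label{lem:active}
Let $\eps_n\to0$ and $x_n=(u_n,\zeta_n,y_n)$, with $u_n\to u\in S$ and $\zeta_n\to\zeta$. If $\varphi_n$ are linear functionals with $|\varphi_n|\le P_{\eps_n}$ and $\varphi_n(x_n)=P_{\eps_n}(x_n)$, then $\varphi_n(T_{\eps_n}x_n)\to G(u,\zeta)$.
\end{lemma}
\begin{proof}
The set $\{\varphi_v^{\eps_n}:v\in S\}$ is a compact subset of $(E\oplus\C)^*$, invariant under unimodular scalars. The functional $\varphi_n$ vanishes on $Y$, and by the bipolar theorem it is a finite convex combination of elements of this set. Each element that occurs takes the value $P_{\eps_n}(x_n)$ at $x_n$. Among them, choose the one, say $\varphi_{v_n}^{\eps_n}$, whose value at $T_{\eps_n}x_n$ is farthest from $G(u,\zeta)$.

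By \eqref{eq:comparison}, $P_{\eps_n}(x_n)\to1$. Hence every limit point $v$ of $(v_n)$ satisfies $f_v(u)=1$, and strict convexity gives $v=u$. So $v_n\to u$, and the assertion follows from \eqref{eq:cancel}.
\end{proof}

\begin{proposition}[Extension principle]\label{prop:extension}
Let $K\subseteq\Omega$ be compact, and let $F\subseteq\C\setminus\Sigma$ be finite. For all sufficiently small $\eps>0$,
\[
K\subseteq V(T_\eps)\qquad\text{and}\qquad F\cap V(T_\eps)=\emptyset.
\]
If $\dim Y<\infty$ and $\eps$ is small and fixed, both statements remain true for every norm sufficiently close to $\|\cdot\|_\eps$.
\end{proposition}
\begin{proof}
\emph{Omitted points.} Suppose that a fixed number $\lambda$ equals $\varphi(T_\eps x)$ for states $(x,\varphi)$ along a sequence $\eps\to0$. We suppress the index of the sequence, and we show that $\lambda\in\Sigma$. Write $x=(u,\zeta,y)$ and $r:=(|\zeta|^2+\|y\|^2)^{1/2}$, and decompose $\varphi=(1-s)\varphi_1+s\varphi_2$ as in Lemma~\ref{lem:max}. Since $Q(x)\le1$, we may assume that $(u,\zeta,r)\to(u_*,\zeta_*,r_*)$, and that either $s=0$ throughout or $s>0$ throughout. By \eqref{eq:comparison}, $N(u_*)\le1$.

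If $s=0$, then $P_\eps(x)=1$, so $N(u_*)=1$. The bound $Q(x)\le1$ gives $|\zeta_*|\le1$, and Lemma~\ref{lem:active} gives $\lambda=G(u_*,\zeta_*)\in\Sigma$.

If $s>0$, then $Q(x)=1$, so
\begin{equation}\label{eq:Qone}
(1-\delta)N(u_*)^2+\delta r_*^2=1,
\end{equation}
and hence $r_*\ge1$. The equality case of the Cauchy--Schwarz inequality shows that $\varphi_2=(g_1,\delta\bar\zeta,g_2)$ with $\|g_1\|\le1$ and $g_2(y)=\delta\|y\|^2$. Therefore
\begin{equation}\label{eq:lambda}
\lambda=(1-s)\varphi_1(T_\eps x)+s\,g_1(Au)+\frac{s\delta}{\eps}\bigl(r^2+c(u)\bar\zeta\bigr).
\end{equation}
The first two terms are bounded, the first one by \eqref{eq:cancel}. Moreover,
\[
\re\bigl(r_*^2+c(u_*)\bar\zeta_*\bigr)\ge r_*(r_*-\|c\|)>0.
\]
Hence $s\delta/\eps$ is bounded, and we may assume that it converges to some $t\ge0$. In particular, $s\to0$. Then eventually $s<1$, so $P_\eps(x)=1$ and $N(u_*)=1$. By \eqref{eq:Qone}, $r_*=1$, and thus $|\zeta_*|\le1$. Passing to the limit in \eqref{eq:lambda} with Lemma~\ref{lem:active}, we get
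\[
\lambda=G(u_*,\zeta_*)+t\,(1+c(u_*)\bar\zeta_*)\in\Sigma.
\]

\emph{Attained points.} The subspace $E\oplus\C$ is invariant, so by \eqref{eq:restriction} we may take $Y=0$. By compactness, there are $\rho_1<1$ and a finite set $S_0\subset S$, on which $b\ne0$, such that the discs $G(u,\rho_1\D)$ with $u\in S_0$ cover $K$. Fix $\rho_0\in(\rho_1,1)$.

For $u\in S_0$ and $|\zeta|\le\rho_0$, we have $Q(u,\zeta)^2\le1-\delta+\delta\rho_0^2<1$, whereas $P_\eps(u,\zeta)\to1$ uniformly. So for small $\eps$, Lemma~\ref{lem:max} shows that every norming functional of $(u,\zeta)$ is dominated by $P_\eps$. By Lemma~\ref{lem:active} and compactness, for small $\eps$ we obtain
\begin{equation}\label{eq:error}
|w-G(u,\zeta)|<(\rho_0-\rho_1)|b(u)|
\qquad\bigl(u\in S_0,\ |\zeta|\le\rho_0,\ w\in V(T_\eps,(u,\zeta))\bigr).
\end{equation}
Let $\lambda\in K$, say $\lambda=G(u,\zeta_1)$ with $u\in S_0$ and $|\zeta_1|<\rho_1$. Consider the set-valued map
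\[
\zeta\longmapsto\zeta+\frac{\lambda-V(T_\eps,(u,\zeta))}{b(u)}
=\zeta_1+\frac{G(u,\zeta)-V(T_\eps,(u,\zeta))}{b(u)}.
\]
It has closed graph and nonempty compact convex values. By \eqref{eq:error}, it maps the disc $|\zeta|\le\rho_0$ into itself. Kakutani's theorem \cite{Kakutani} gives a point $\zeta$ that belongs to its own image, and then $\lambda\in V(T_\eps,(u,\zeta))$.

\emph{Nearby norms.} Let $\dim Y<\infty$. By Lemma~\ref{lem:approx}(b) and compactness, both the condition $F\cap V(T_\eps)=\emptyset$ and the strict inequality \eqref{eq:error} persist for norms close to $\|\cdot\|_\eps$. The fixed-point argument used only \eqref{eq:error}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
Let $\lambda=f(Tx)$ for a state $(x,f)$. In both (a) and (b), the subspace $E=\operatorname{span}\{x,Tx\}$ is invariant, and $\lambda\in V(T|_E)\subseteq V(T)$ by \eqref{eq:restriction}.

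(a) If $\dim E=1$, then $\lambda=\pm1$, and \eqref{eq:cone} is trivial for this value. If $\dim E=2$, then $T|_E=\diag(1,-1)$ in a suitable basis, and Proposition~\ref{prop:plane} applies. The second case occurs for some $x$ because $T\ne\pm I$, so $[-1,1]\subseteq V(T)$.

(b) We may assume that $\lambda\ne0$. Then $\dim E=2$, and in a suitable basis $T|_E=T_0$, where
\[
T_d:=\begin{pmatrix}d&1\\0&-d\end{pmatrix}.
\]
For $d>0$ we have $(T_d/d)^2=I$. Write $f(T_dx)=d\cos(a_d+it_d)$ with $t_d\ge0$. As $d\to0$, this number tends to $\lambda$, so $t_d\to\infty$. Let $0<s\le1$. By (a), the point $d\cos(a_d+i(t_d+\log s))$ lies in $V(T_d)$ for small $d$. It tends to $s\lambda$, because $\cos(a+it)=\frac12e^{t-ia}+O(1)$ for $t\ge0$. The states of $E$ form a compact set, so $s\lambda\in V(T_0)$. Letting $s\to0$, we also get $0\in V(T_0)$.

Finally, a nonscalar quadratic operator is brought to case (a) or (b) by a substitution $T\mapsto\alpha T+\beta I$ with $\alpha\neq0$. In case (a), the maps $r_s$ deform $V(T)$ within itself onto $[-1,1]$. In case (b), the set is star-shaped. In both cases it is contractible.
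\end{proof}

We next supply the data for Proposition~\ref{prop:extension}. The mechanism is the identity $(1-\omega)(1+\omega)=1-\omega^2$. When $|\omega|\le\beta$, the discs can turn a value about $\lambda_j$ through an angle close to $\arcsin\beta$. The attached rays, however, miss $\lambda_j$ as soon as there is room for the smaller angle $\arcsin\beta^2$.

\begin{lemma}[Closing $m$ notches]\label{lem:notches}
Let $m\ge1$. There are data $(N,A,b,c)$ as in Section~4 on $E=\C^2$, with $N$ arbitrarily close to the Euclidean norm, together with points $\lambda_1,\dots,\lambda_m\notin\Sigma$ and closed curves $\gamma_1,\dots,\gamma_m$ in $\Omega$, such that $\gamma_j$ has winding number $\delta_{jl}$ about $\lambda_l$.
\end{lemma}
\begin{proof}
\emph{Step 1: a model notch.} Let $\kappa\in(0,\frac12]$ be a small absolute constant, to be specified in Step~2. Choose a nonzero even smooth function $w_0\ge0$ on $\R$, supported in $\{1\le|s|\le2\}$, with $|w_0|,|w_0'|,|w_0''|\le\kappa$. Fix $0<\nu<\max w_0$, and put
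\[
z(s,t):=\nu+w_0(s)\cos t+i\bigl(s+w_0'(s)\sin t\bigr)\qquad(|s|\le2,\ t\in\R).
\]
Then $|z|\le\frac72$ and $z(-s,t)=\overline{z(s,t)}$. We have $z=\nu+is$ for $|s|\le1$, and $\im z\ge\frac12$ for $s\ge1$. So $z$ omits $(-\infty,0]$, although its real part is negative somewhere. It follows that
\[
\theta:=\max|\arg z|\in(\pi/2,\pi),
\]
and $z(\pm s_0,t_0)=r_0e^{\pm i\theta}$ for some $s_0\in(1,2)$, $t_0\in[0,2\pi]$, and $r_0>0$.

Choose $\beta$ with $\sin\theta<\beta<\sqrt{\sin\theta}$. Then
\begin{equation}\label{eq:room}
\theta+\arcsin\beta^2<\pi.
\end{equation}
Set
\[
\rho:=\arcsin\beta,\qquad R:=\max\{4,\,2/\cos\rho\},\qquad L:=4R(1+R),\qquad\lambda_j:=-\nu+ijL.
\]

\emph{Step 2: the norm.} Put $w(s):=\sum_{j=1}^mw_0(s-jL)$, and let $k\ge2(mL+2)$ be a large integer. For $u\in\C^2\setminus\{0\}$, let
\[
\sigma:=\frac{|u_1|^2-|u_2|^2}{|u|^2},\qquad\phi:=\arg\frac{u_1}{u_2},\qquad
\psi:=\frac{w(k\sigma)\sin k\phi}{2k^2},\qquad N(u):=|u|\,e^{\psi}.
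\]
The factor $w(k\sigma)$ is supported in $|\sigma|\le\frac12$, where $\sigma$ and $e^{i\phi}$ are smooth. Hence $\psi$ is smooth, and it is invariant under nonzero scalars. Its derivatives of order at most two in $(\sigma,\phi)$ are bounded by $\kappa$.

On the Euclidean unit sphere, the Hessian of $N$ thus differs from that of $|\cdot|$ by at most an absolute constant times $\kappa$. Both Hessians annihilate the radial direction, and the second is the identity on its real orthogonal complement. So $N$ is a regular norm if $\kappa$ is small enough, independently of $k$, $m$, and $L$. Also $e^{-1/k^2}|u|\le N(u)\le e^{1/k^2}|u|$.

Let $A:=\diag(ik,-ik)$. Along $e^{sA}u$, the quantities $|u|$ and $\sigma$ are constant, and $\dot\phi=2k$. Along $e^{-isA}u$, the angle $\phi$ is constant, $\log|u|$ has derivative $k\sigma$, and $\dot\sigma=2k(1-\sigma^2)$. By \eqref{eq:logder},
\begin{equation}\label{eq:H}
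H=w(k\sigma)\cos k\phi+i\bigl(k\sigma+(1-\sigma^2)w'(k\sigma)\sin k\phi\bigr).
\end{equation}
In particular, as $k\to\infty$,
\begin{equation}\label{eq:model}
H-\lambda_j=z(k\sigma-jL,\,k\phi)+O(k^{-2})\qquad\text{uniformly for }|k\sigma-jL|\le2.
\end{equation}
For large $k$ and every $j$, we claim that $H\ne\lambda_j$ on $S$ and that
\begin{equation}\label{eq:angles}
|\arg(H-\lambda_j)|<
\begin{cases}
\pi-\arcsin\beta^2&\text{if }|H-\lambda_j|\le R,\\
\pi-\rho&\text{if }|H-\lambda_j|>R.
\end{cases}
\end{equation}
The second bound holds because $|\re(H-\lambda_j)|\le1<R\cos\rho$. In the first case, \eqref{eq:H} gives $|k\sigma-jL|\le R+\frac12<L-2$. If $|k\sigma-jL|\le2$, we apply \eqref{eq:model} and \eqref{eq:room}. Otherwise $w(k\sigma)=0$, and so $\re(H-\lambda_j)=\nu>0$.

\emph{Step 3: the functions $b$ and $c$.} Put
\[
c(u):=\beta e^{-1/k^2}\,\frac{u_1+u_2}{\sqrt2},
\]
so that $|c|\le\beta$ on $S$. Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to one on $[0,R]$ and to zero on $[2R,\infty)$. On $S$, define
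\[
q:=\sum_{j=1}^m\chi(|H-\lambda_j|)\,(H-\lambda_j),\qquad b:=-\frac{\bar c\,q}{1+|c|^2}.
\]
Then $b$ is continuous, and $b(\mu u)=\bar\mu\,b(u)$ for $|\mu|=1$. Since $L>4R$, at most one term of the sum is nonzero at any point, and so $|q|\le2R$. For $|\zeta|\le1$, put $\omega:=\overline{c(u)}\,\zeta$. Then $|\omega|\le\beta$, the attached ray has direction $1+\bar\omega$, and
\begin{equation}\label{eq:G}
G(u,\zeta)=H-q+q\,\frac{1-\omega}{1+|c|^2},\qquad |G(u,\zeta)-H|\le2|b|\le2R.
\end{equation}

\emph{Step 4: the omitted points.} Suppose that $\lambda_j\in\Sigma$, so that
\begin{equation}\label{eq:bad}
G(u,\zeta)-\lambda_j=-t\,(1+\bar\omega)
\end{equation}
for some $u\in S$, $|\zeta|\le1$, and $t\ge0$.

Assume first that $|H-\lambda_l|<2R$ for some $l\ne j$. Then $|G-\lambda_l|\le4R$ by \eqref{eq:G}. Hence $|\re(G-\lambda_j)|\le4R$ and $|G-\lambda_j|\ge L-4R=4R^2$. But \eqref{eq:bad} gives $|\re(G-\lambda_j)|\ge|G-\lambda_j|\cos\rho\ge8R$, a contradiction.

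In the remaining case, $q=\chi_0\,(H-\lambda_j)$ with $\chi_0:=\chi(|H-\lambda_j|)$. By \eqref{eq:G},
\[
G-\lambda_j=(H-\lambda_j)\Bigl(1-\chi_0+\chi_0\,\frac{1-\omega}{1+|c|^2}\Bigr).
\]
The last factor is a positive multiple of $1-p\omega$ for some $p\in[0,1]$, with $p=1$ if $|H-\lambda_j|\le R$. Multiplying \eqref{eq:bad} by $1+\omega$, we obtain
\begin{equation}\label{eq:negative}
(H-\lambda_j)(1-p\omega)(1+\omega)\in(-\infty,0].
\end{equation}
If $p=1$, then $(1-p\omega)(1+\omega)=1-\omega^2$ has argument at most $\arcsin\beta^2$ in absolute value. For any $p\in[0,1]$, the arguments of $1-p\omega$ and $1+\omega$ lie in $[-\rho,\rho]$ and have weakly opposite signs, so their sum also lies in $[-\rho,\rho]$. Thus \eqref{eq:negative} contradicts \eqref{eq:angles} in both of its cases. Hence $\lambda_j\notin\Sigma$.

\emph{Step 5: the curves.} Let $\gamma$ follow $z(s,t_0)$ from $s=-s_0$ to $s=s_0$, and then return from $r_0e^{i\theta}$ to $r_0e^{-i\theta}$ along the vertical segment. The first part avoids $(-\infty,0]$, and the segment lies in the open left half-plane. So $\gamma$ winds once about zero. Each point of the segment is within $r_0\sin\theta<\beta r_0$ of an endpoint. Therefore $\gamma$ is covered by the open discs with centers $z(s,t_0)$ and radii $\beta|z(s,t_0)|$, where $|s|\le s_0$. Put
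\[
\gamma_j:=\lambda_j+\frac{\gamma}{1+\beta^2}.
\]
This curve stays within distance $4$ of $\lambda_j$, so its winding number about $\lambda_l$ is $\delta_{jl}$.

For $|s|\le s_0$, choose $u^s\in S$ with $k\sigma=jL+s$ and $k\phi=t_0$. As $k\to\infty$, both $\sigma$ and $\phi$ tend to zero, so $|c(u^s)|\to\beta$. By \eqref{eq:model}, $H(u^s)-\lambda_j\to z(s,t_0)$, and hence $q(u^s)=H(u^s)-\lambda_j$ for large $k$. By \eqref{eq:G}, the center and the radius of the disc $G(u^s,\D)$ then converge to
\[
\lambda_j+\frac{z(s,t_0)}{1+\beta^2}\qquad\text{and}\qquad\frac{\beta|z(s,t_0)|}{1+\beta^2}>0.
\]
Finitely many of the limiting open discs cover the compact set $\gamma_j$. Hence $\gamma_j\subset\Omega$ for all large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
The space $X$ is isomorphic to $\C^2\oplus\C\oplus Y$, where $Y$ is a closed subspace of codimension three. Apply Proposition~\ref{prop:extension} to the data of Lemma~\ref{lem:notches}, with $K=\gamma_1\cup\dots\cup\gamma_m$ and $F=\{\lambda_1,\dots,\lambda_m\}$. For small $\eps$, the set $V(T_\eps)$ contains the curves and omits the points. The winding numbers show that these points lie in $m$ different bounded components of the complement.

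The operator $T:=T_\eps-\eps^{-1}I$ vanishes on $\C\oplus Y$. It has rank two, because $A-\eps^{-1}I$ is invertible. Its numerical range is a translate of $V(T_\eps)$, and we translate the points and the curves accordingly.

Suppose that $X$ is a Hilbert space. Replacing $N(u)$ by $|u|$ in the definition of $Q$ gives a Hilbert norm $Q_0$, and the resulting space is isometric to $X$. Choose first $N$ close to $|\cdot|$, then $\delta$ small, and then $\eps$ small. By \eqref{eq:comparison}, the ratio $\|\cdot\|_\eps/Q_0$ is then uniformly as close to one as we wish.

If $\dim X<\infty$, Lemma~\ref{lem:approx}(a) and the last part of Proposition~\ref{prop:extension} allow us to replace $\|\cdot\|_\eps$ by an arbitrarily close regular norm. In the Hilbert case we finally multiply the norm by a constant, which does not change $V(T)$, to obtain the stated inequalities.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
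Operators on spaces of dimension at most two, and operators of rank at most one, satisfy quadratic equations. Their numerical ranges are contractible by Theorem~\ref{thm:quadratic}. If $\dim X\ge3$, Theorem~\ref{thm:holes} gives a counterexample of rank two. An operator of rank two is annihilated by a cubic polynomial, so this counterexample attains both bounds.
\end{proof}

For a single hole, Proposition~\ref{prop:extension} can be applied to quite explicit data. Let $a=e^{i\pi/3}$ and $r=\sqrt3/2$, and consider
\[
A=\begin{pmatrix}a&ra\\-r\bar a&\bar a\end{pmatrix}
\]
on $\ell_\infty^2$. A state over $u$ gives a convex combination of $z_1=a(1+ru_2/u_1)$ and $z_2=\bar a(1-ru_1/u_2)$, in which $z_l$ occurs only if $|u_l|=1$. When they occur, $\arg z_1\in[0,\frac{2\pi}3]$ and $\arg z_2\in[-\frac{2\pi}3,0]$. When both occur,
\[
\arg z_1-\arg z_2=\tfrac{2\pi}{3}+\arg\bigl(1-r^2u_2^2/u_1^2\bigr)\le\tfrac{2\pi}3+\arcsin\tfrac34<\pi.
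\]
Thus $V(A)$ omits zero and lies in the sector $|\arg z|\le\frac{2\pi}3$. The values $\frac12e^{\pm2\pi i/3}$ are attained at states with $|u_1|=|u_2|=1$.

Now take $E=\ell_p^2$ with $p$ large, $c(u)=0.9\,u_1$, and $b=-\bar cH/(1+|c|^2)$. Since $0.81<\sqrt3/2$, Lemma~\ref{lem:approx}(b) gives $H\neq0$ and $|\arg H|+\arcsin0.81<\pi$. As in \eqref{eq:negative}, it follows that $0\notin\Sigma$. Lemma~\ref{lem:approx}(c) gives $u^\pm\in S$ with $H(u^\pm)$ close to $\frac12e^{\pm2\pi i/3}$ and $|c(u^\pm)|$ close to $0.9$. Since $\sqrt3/2<0.9$, both discs $G(u^\pm,\D)$ contain the point $-1/7.24$. Join $u^-$ to $u^+$ by a path in $S\cap\{u_1\ne0\}$. The centers $G(u,0)$ along this path avoid $(-\infty,0]$. Closing the path of centers by two segments through $-1/7.24$, we obtain a curve in $\Omega$ that winds once about zero. So, with $Y=0$ and $\eps$ small, the numerical range of
\[
T_\eps=\begin{pmatrix}a&ra&0\\-r\bar a&\bar a&0\\0.9/\eps&0&1/\eps\end{pmatrix}
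\]
with respect to $\|\cdot\|_\eps$ surrounds the origin without containing it.

\begin{remark}[Scope of the construction]
The holes are not caused by topology in the space of states. For a regular norm on $\C^3$, the set $V(T)$ is the image of a smooth function on the simply connected manifold $\mathbb{CP}^2$. Luan and Tam combine the vanishing of first cohomology with an eigenvalue equation in \cite{LuanTam}, and with the two-piece property in \cite{LuanTam2}. Theorem~\ref{thm:holes} shows that convexity of the norm cannot replace these hypotheses beyond dimension two. Our norms are built for the purpose, and we do not decide whether holes occur for the standard norms of $\ell_p^n$ with $n\ge3$ and $p\ne2$.
\end{remark}

\end{document}
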